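\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title[Chern--Simons thresholds for Reissner--Nordstr\"om]{Mode stability and the sharp Chern--Simons thresholds for five-dimensional Reissner--Nordstr\"om black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\Qe}{Q_{\mathrm{e}}}
\newcommand{\gc}{\gamma_{\mathrm{c}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Step}[2]{\medskip\noindent\textbf{Step #1: #2.}}

\begin{document}

\begin{abstract}
We study linear perturbations of the Reissner--Nordstr\"om black holes of five-dimensional Einstein--Maxwell--Chern--Simons theory with nonpositive cosmological constant. We prove that they are mode stable, for every size and every charge up to and including extremality, if the Chern--Simons coupling does not exceed its supergravity value. In particular, they are mode stable in minimal gauged supergravity. For spherical horizons this range is optimal, which establishes a dynamical form of a conjecture of Gauntlett, Myers, and Townsend. For planar horizons, we prove that the exact threshold is the near-horizon value $1.0032\ldots$ times the supergravity coupling, as Nakamura, Ooguri, and Park found numerically. The main estimate is a Hardy inequality. It holds because, exactly at the supergravity coupling, the curvature singularity is an apparent singular point of the radial equation.
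\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper determines the Chern--Simons couplings for which a five-dimensional Reissner--Nordstr\"om black hole, with spherical or planar horizon, can have an exponentially growing linear perturbation. The Einstein--Maxwell--Chern--Simons equations for a metric $g$ and a closed two-form $F$ are
\begin{subequations}\label{eq:EMCS}
\begin{align}
R_{\mu\nu}+4\beta g_{\mu\nu}&=2F_{\mu\rho}F_\nu{}^\rho-\tfrac13g_{\mu\nu}F_{\rho\sigma}F^{\rho\sigma},\\
\di{*F}+\frac{2\gamma}{\sqrt3}F\wedge F&=0. \label{eq:MCS}
\end{align}
\end{subequations}
The cosmological constant is $-6\beta\leq0$, and $\gamma$ is the Chern--Simons coupling. The value $\gamma=0$ gives Einstein--Maxwell theory. The value $\gamma=1$ gives the bosonic sector of minimal supergravity, which is gauged when $\beta>0$.

Let $(\Sigma,g_\Sigma)$ be the unit sphere $\Sph^3$, with $K=1$, or Euclidean $\R^3$, with $K=0$. For every $\gamma$, the equations have the Reissner--Nordstr\"om solutions
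\begin{gather*}
g=-f\,\di t^2+f^{-1}\di r^2+r^2g_\Sigma,\qquad F=\frac{\sqrt3\,Q}{r^3}\,\di t\wedge\di r,\\
f=K+\beta r^2-\frac{2M}{r^2}+\frac{Q^2}{r^4}.
\end{gather*}
By changing the orientation and the sign of $F$, we may assume $\gamma\geq0$ and $Q\geq0$. By scaling, we place the event horizon at $r=1$. If $K=1$, the parameter $\beta\geq0$ is then the squared ratio of the horizon radius to the anti-de Sitter radius. If $K=0$, a horizon exists only for $\beta>0$, and a second scaling lets us take $\beta=1$. In both cases
\begin{equation}\label{eq:parameters}
2M=\beta+K+Q^2,\qquad 0\leq Q\leq\Qe:=\sqrt{2\beta+K},
\end{equation}
and the temperature is $(\Qe^2-Q^2)/(2\pi)$. These normalisations are in force throughout.

We call the black hole \emph{mode stable} if the linearisation of \eqref{eq:EMCS} has no growing mode, that is, no solution proportional to $e^{-i\omega t}$ with $\operatorname{Im}\omega>0$ that is not pure gauge and satisfies the boundary conditions. When $\beta>0$, these are the reflecting conditions. The precise formulation is definition \ref{def:mode}.

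\begin{theorem}[Mode stability up to the supergravity coupling]\label{thm:stable}
If $0\leq\gamma\leq1$, then all the black holes above, spherical and planar, are mode stable for every $Q\in[0,\Qe]$.
\end{theorem}

\begin{theorem}[The supergravity coupling is sharp for spherical horizons]\label{thm:sphere}
Let $K=1$. For each $\gamma>1$, there is an $\eta>0$ such that every black hole with $0\leq\beta<\eta$ and $(1-\eta)\Qe<Q\leq\Qe$ has a growing mode.
\end{theorem}

For planar horizons the threshold is slightly larger. Let
\begin{equation}\label{eq:gc}
\Gamma(\kappa)=\frac{1}{4\sqrt2\,\kappa}\left(\kappa^2+3+\frac{72}{\kappa^2+3}\right),\qquad \gc=\min_{\kappa>0}\Gamma(\kappa)=1.0032\ldots.
\end{equation}
The minimum is attained when $\kappa^2$ is the positive root of $y^3+3y^2-225y-243$.

\begin{theorem}[The threshold for planar horizons]\label{thm:plane}
Let $K=0$. The black hole is mode stable for every $Q\in[0,\Qe]$ if and only if $\gamma\leq\gc$.
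\end{theorem}

\begin{theorem}[Uniqueness of the critical temperature]\label{thm:critical}
Fix $K$, $\beta$, and $\gamma$. The set of charges for which there is a growing mode is either empty or an interval $(Q_{\mathrm c},\Qe]$ with $\Qe(1+\gamma^2)^{-1/2}\leq Q_{\mathrm c}<\Qe$.
\end{theorem}

In the stable cases, what we prove is that the conserved energy of each master variable is nonnegative. We make no claim about decay or nonlinear stability. The theorems also concern only the fields in \eqref{eq:EMCS}. In supergravity theories with further fields, such black holes can be unstable for other reasons \cite{Buchel,GubserMitra}.

The difficulty lies in the stability statements. There are three obstacles.
\begin{enumerate}
\item The Breitenlohner--Freedman bound \cite{BF} in the near-horizon geometry of the extremal black hole is necessary for stability, but it is not sufficient. Growing modes were found numerically in \cite{NOP} at wave numbers for which the bound holds. We therefore need a Hardy inequality on the whole exterior.
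\item There is almost no room in this inequality. At $\gamma=1$, the planar black hole is within $0.4\%$ of instability, and the asymptotically flat extremal black hole is exactly at the threshold. Instead of estimating a solution of the radial equation, we show that a positive solution cannot acquire a zero as the wave number varies. The obstruction comes from the monodromy of the equation in the complex plane.
\item Away from extremality, the radial equation has five singular points and the monodromy argument does not apply. We show that stability is inherited by all smaller charges, so that only the extremal case has to be treated.
\end{enumerate}

\subsection{Previous results}
For $\gamma=0$, Kodama and Ishibashi \cite{KI,KI2} reduced the linearised equations to decoupled master equations of tensor, vector, and scalar type. In five dimensions, they proved stability for the first two types, and for the third when $\beta=0$. Another derivation of the master equations is in \cite{JRR}.

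Gauntlett, Myers, and Townsend \cite{GMT} conjectured that asymptotically flat extremal black holes are unstable for $\gamma>1$, and suggested that supersymmetry marks the border between stability and instability. Kunz and Navarro-L\'erida \cite{KNL} supported this by constructing stationary rotating solutions numerically. Theorems \ref{thm:stable} and \ref{thm:sphere} show that $\gamma=1$ is the border for the linearised evolution. The mode responsible is not the rotational one considered in those papers; see remark \ref{rem:dipole}.

The closest earlier work is that of Nakamura, Ooguri, and Park \cite{NOP}, whose coupling is $\alpha=\gamma/(2\sqrt3)$. They discovered the helical instability of the planar black hole, decoupled its vector-type equations, and computed the value $\alpha_{\mathrm{crit}}=0.2896\ldots=\gc/(2\sqrt3)$ at which the near-horizon bound first fails. Their conclusion that the full black hole has the same threshold rests on numerical integration. For spherical horizons, they checked the near-horizon bound numerically at $\gamma=1$ and noted that it is saturated when $\beta=0$. The helical phase that forms below the critical temperature was studied in \cite{DonosGauntlett,OoguriPark}. That a violation of the near-horizon bound should make the full black hole unstable is a familiar principle \cite{DurkeeReall,HollandsIshibashi,NOP}. In our setting it is the easy direction, and we prove it in lemma \ref{lem:BF}. We know of no earlier proof of theorem \ref{thm:stable} or theorem \ref{thm:plane}.

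Recently, Santos \cite{Santos} and Zhou \cite{Zhou} separated the perturbation equations of rotating black holes in five-dimensional supergravity, and Santos used a Killing spinor to prove mode stability of supersymmetric black holes. Of the solutions considered here, only the asymptotically flat extremal one is supersymmetric.

Proving a Hardy inequality by means of a positive solution of an ordinary differential equation is classical. It underlies the $S$-deformation of \cite{KI}, and Andersson and Blue \cite[\S6.3]{AB} use it, with a hypergeometric solution, for the Maxwell field on Kerr. For monodromy methods in black hole scattering, see \cite{CLMR}. Apparent singular points also play a role in the separation argument of \cite{Zhou}.

\subsection{Outline of the proof and the main steps}\label{ss:outline}
Put $z=r^{-2}$, so that infinity is at $z=0$ and the horizon is at $z=1$. Then $f=(1-z)p(z)/z$, where
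\begin{equation}\label{eq:p}
p(z)=(1-z)(\beta+\Qe^2z)+(\Qe^2-Q^2)z^2 .
\end{equation}
A wave number $\kappa$ is \emph{admissible} if $\kappa\in\{2,3,\ldots\}$ when $K=1$, and if $\kappa\in[0,\infty)$ when $K=0$. For any real $\kappa\geq2K$, let $m=\kappa^2-4K\geq0$, and let $\delta$ be the larger root of
\begin{equation}\label{eq:Pi}
\Pi(y)=y\,(y+16M-4\gamma Q\kappa)-12mQ^2 .
\end{equation}
Since $\Pi(0)\leq0$, we have $\delta\geq0$, and
\begin{equation}\label{eq:roottest}
\text{for $y>0$,}\qquad \delta\leq y\iff\Pi(y)\geq0 .
\end{equation}
The central object is the quadratic form
\begin{equation}\label{eq:q}
q[u]=\int_0^1\Big(B|u'|^2+(mz-\delta z^2)|u|^2\Big)\di z,\qquad B=4z^2(1-z)p(z).
\end{equation}
We write $q\geq0$ if $q[u]\geq0$ for all $u\in C_c^\infty(0,1)$, and otherwise we call $q$ \emph{indefinite}. For fixed $u$, the number $q[u]$ is continuous in $(\beta,Q,\gamma,\kappa)$, so indefiniteness is an open condition. Finally, let $\epsilon=\beta+\Qe^2$.

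The proof consists of the following five statements.
\begin{enumerate}
\item[(I)] There is a growing mode if and only if $q$ is indefinite for some admissible $\kappa$.
\item[(II)] Let $m>0$. If $q\geq0$ at $(Q_1,\gamma_1)$, then $q\geq0$ for all $Q\leq Q_1$ and $\gamma\leq\gamma_1$, with the same $K$, $\beta$, and $\kappa$.
\item[(III)] If $Q=\Qe$ and $\delta>m+\epsilon$, then $q$ is indefinite.
\item[(IV)] If $Q=\Qe$, $m>0$, and $\gamma=1$, then $q\geq0$.
\item[(V)] If $Q=\Qe$, $m>0$, $K=0$, and $\gamma\leq\gc$, then $q\geq0$.
\end{enumerate}

Theorems \ref{thm:stable}--\ref{thm:plane} follow quickly from these. First consider $m=0$. Then $\delta=0$, and hence $q\geq0$, whenever $\gamma Q\kappa\leq4M$. This is automatic if $K=0$. If $K=1$, it reads $\gamma Q\leq\beta+1+Q^2$, which holds for $\gamma\leq2$. Thus (I), (II), and (IV) give theorem \ref{thm:stable}, while (I), (II), and (V) give the stability part of theorem \ref{thm:plane}.

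For $K=1$, $\beta=0$, $Q=1$, and $\kappa=3$, we have $M=1$, $m=5$, $\epsilon=1$, and
\[
\Pi(m+\epsilon)=72(1-\gamma).
\]
If $\gamma>1$, then (III) shows that $q$ is indefinite at these parameters, and hence at all nearby ones. With (I), this is theorem \ref{thm:sphere}. For $K=0$ and $Q=\Qe=\sqrt2$, we have $16M=24$, $\epsilon=3$, and
\begin{equation}\label{eq:planeBF}
\Pi(m+\epsilon)=4\sqrt2\,\kappa\,(\kappa^2+3)\big(\Gamma(\kappa)-\gamma\big).
\end{equation}
If $\gamma>\gc$, this is negative for some $\kappa$, which gives the remaining part of theorem \ref{thm:plane}.

Section \ref{s:reduction} contains the proof of (I). Section \ref{s:charge} contains (II), (III), and theorem \ref{thm:critical}. Statements (IV) and (V) are proved in sections \ref{s:sugra} and \ref{s:plane}.

\section{Reduction to a Hardy inequality}\label{s:reduction}

\subsection{Master equations and boundary conditions}
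We decompose a perturbation $(\dot g,\dot F)$ into harmonics on $\Sigma$ of tensor, vector, and scalar type, as in \cite[\S2]{KI}. Indices $a,b$ refer to the $(t,r)$ plane, which has covariant derivative $D$ and volume form $\varepsilon_{ab}$, and indices $i,j$ refer to $\Sigma$.

The coupling $\gamma$ enters the linearised equations only through the term
\[
\frac{4\gamma}{\sqrt3}\,F\wedge\dot F
\]
in \eqref{eq:MCS}. Since $F$ is proportional to $\di t\wedge\di r$, this term involves only $\dot F_{ij}$, which vanishes for the tensor and scalar types. These two types therefore satisfy the same equations as for $\gamma=0$.

Apart from stationary changes of the mass, the charge, and the linear or angular momentum, each harmonic component is determined up to gauge by master variables $\Phi(t,r)$. These satisfy equations of the form
\begin{equation}\label{eq:master}
\partial_t^2\Phi-\partial_{r_*}^2\Phi+V\Phi=0,\qquad \di r_*=f^{-1}\di r .
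\end{equation}
For the tensor and scalar types, this is the result of \cite[\S\S3,5]{KI}. For the vector type, see subsection \ref{ss:vector}. In each case we will see that $-\partial_{r_*}^2+V$ is bounded below on compactly supported smooth functions. Let $\mathcal H$ denote its Friedrichs extension in $L^2(\di r_*)$.

\begin{definition}\label{def:mode}
A growing mode is a perturbation with a master variable $e^{-i\omega t}\Phi(r)$, where $\operatorname{Im}\omega>0$ and $\Phi\neq0$ lies in the domain of $\mathcal H$.
\end{definition}

This expresses the usual boundary conditions. At the horizon, and at infinity when $\beta=0$, solutions behave like $e^{\pm i\omega r_*}$. The square integrable one is the one that is regular on the future horizon, or decaying at infinity, respectively. At anti-de Sitter infinity, the tensor and vector equations have only one square integrable solution, and it leaves the boundary metric and gauge potential unchanged. The scalar equations have solutions behaving like $r^{-1/2}$ and $r^{-1/2}\log r$. The Friedrichs extension excludes the logarithm, which is the non-normalisable branch; compare \cite[appendix E]{JRR}.

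Since $\mathcal H$ is self-adjoint, a growing mode is the same thing as an eigenfunction with a negative eigenvalue $\omega^2$. There is none if the quadratic form of $\mathcal H$ is nonnegative on compactly supported functions. All our proofs of nonnegativity use the following standard identity.

\begin{lemma}[Riccati criterion]\label{lem:Riccati}
Let $b>0$ and $U$ be continuous real functions on $(0,1)$. Suppose that a real $w\in C^1(0,1)$ satisfies $U\geq w'+w^2/b$. Then $\int_0^1(b|u'|^2+U|u|^2)\,\di z\geq0$ for all $u\in C_c^\infty(0,1)$.
\end{lemma}
\begin{proof}
After an integration by parts, the integral equals
\[
\int_0^1\left(b\Big|u'-\frac wb u\Big|^2+\Big(U-w'-\frac{w^2}{b}\Big)|u|^2\right)\di z. \qedhere
\]
\end{proof}

\subsection{The vector type}\label{ss:vector}
We take the vector harmonics to be co-closed one-forms $Y$ on $\Sigma$ with $*_\Sigma\di Y=\kappa Y$. The eigenvalues are $\kappa=\pm2,\pm3,\ldots$ on $\Sph^3$ and $\kappa\in\R$ on $\R^3$. In this subsection only, $\kappa$ may be negative. The number $m=\kappa^2-4K$ is called $m_V$ in \cite{KI}, and it vanishes exactly when $Y$ is a Killing field. After fixing the gauge, the perturbation is
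\[
\dot g_{ai}=h_a(t,r)Y_i,\qquad \dot F=\di\big(\cA(t,r)Y\big).
\]
For $m>0$ and $\gamma=0$, the linearised equations are equivalent to $rh^a=\varepsilon^{ab}D_b\Omega$, together with
\begin{subequations}\label{eq:KIvector}
\begin{align}
r^3D_a(r^{-3}D^a\Omega)-\frac{m}{r^2}\Omega&=\frac{4\sqrt3\,Q}{r^2}\cA,\label{eq:KIa}\\
r^{-1}D_a(rD^a\cA)-\left(\frac{\kappa^2}{r^2}+\frac{12Q^2}{r^6}\right)\cA&=\frac{\sqrt3\,Qm}{r^6}\Omega .\label{eq:KIb}
\end{align}
\end{subequations}
These are \cite[(4.28)--(4.30)]{KI} in our normalisation. For $m=0$, only $\cA$ is dynamical, and it satisfies \eqref{eq:KIb} with zero on the right \cite[(4.33)]{KI}.

The Chern--Simons term changes only the Maxwell equation \eqref{eq:KIb}. The term containing $\kappa^2$ in that equation comes from
\[
\di{*}(\cA\,\di Y)=\pm\frac{\kappa^2}{r}\,\cA\;\di t\wedge\di r\wedge *_\Sigma Y,
\]
whereas
\[
\frac{4\gamma}{\sqrt3}F\wedge\dot F=\frac{4\gamma Q\kappa}{r^3}\,\cA\;\di t\wedge\di r\wedge *_\Sigma Y .
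\]
The relative sign depends on the orientation, and it is immaterial because $\kappa$ and $-\kappa$ both occur. We fix it so that $\kappa^2$ in \eqref{eq:KIb} is replaced by $\kappa^2-4\gamma Q\kappa r^{-2}$.

A direct computation gives
\begin{equation}\label{eq:fidentity}
\frac{4f}{r}-2\partial_rf=\frac{4K}{r}-\frac{16M}{r^3}+\frac{12Q^2}{r^5}.
\end{equation}
Using this, one finds that the pair $\boldsymbol\psi=(\cA,-\tfrac12\sqrt m\,r^{-2}\Omega)$ satisfies
\begin{equation}\label{eq:system}
\frac rf\partial_t^2\boldsymbol\psi-\partial_r(rf\partial_r\boldsymbol\psi)+\left(\frac{\kappa^2}{r}+\frac{12Q^2}{r^5}-\frac{N}{r^3}\right)\boldsymbol\psi=0,
\end{equation}
where
\[
N=\begin{pmatrix}4\gamma Q\kappa&\sqrt{12m}\,Q\\ \sqrt{12m}\,Q&16M\end{pmatrix}.
\]
The matrix $N$ is constant and symmetric, so the system decouples. For $K=0$, this was observed in \cite[\S4.1]{NOP}. If $\psi$ is the component along an eigenvector with eigenvalue $\nu$, then $\Phi=r^{1/2}\psi$ satisfies \eqref{eq:master} with
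\begin{equation}\label{eq:V}
V=f\left(\frac{\kappa^2}{r^2}+\frac{12Q^2}{r^6}-\frac{\nu}{r^4}+\frac{\partial_rf}{2r}-\frac{f}{4r^2}\right).
\end{equation}

\begin{prop}[Criterion for vector-type growing modes]\label{prop:vector}
There is a growing mode of vector type if and only if $q$ is indefinite for some admissible $\kappa$.
\end{prop}
\begin{proof}
The potential \eqref{eq:V} tends to $0$ at the horizon. At infinity it tends to $0$ if $\beta=0$ and to $+\infty$ if $\beta>0$. Hence $\mathcal H$ is bounded below and has no negative essential spectrum. It therefore has a negative eigenvalue if and only if its form is negative on some compactly supported function.

With $u=r^2\psi$, an integration by parts and \eqref{eq:fidentity} show that this form is
\begin{align*}
&\int_1^\infty\left(rf|\partial_r\psi|^2+\Big(\frac{\kappa^2}{r}+\frac{12Q^2}{r^5}-\frac{\nu}{r^3}\Big)|\psi|^2\right)\di r\\
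&\qquad=\int_1^\infty\left(\frac{f}{r^3}|\partial_ru|^2+\Big(\frac{m}{r^5}-\frac{\nu-16M}{r^7}\Big)|u|^2\right)\di r .
\end{align*}
In the variable $z$, this is $\frac12q[u]$ with $\nu-16M$ in place of $\delta$. The form decreases as $\nu$ increases. Since $\det(N-\nu)=\Pi(\nu-16M)$, the larger eigenvalue has $\nu-16M=\delta$. Replacing $\kappa$ by $|\kappa|$ does not increase $\Pi(y)$ for $y\geq0$, and so does not decrease $\delta$. This proves the claim for $m>0$.

For $m=0$, the only dynamical variable has $\nu-16M=4\gamma Q\kappa-16M$. If this number is positive, it equals $\delta$. Otherwise $\delta=0$, and both $q$ and the form of $\mathcal H$ are nonnegative.
\end{proof}

\subsection{The tensor and scalar types}
These types do not depend on $\gamma$. We treat them so that the theorems cover all perturbations.

The amplitude of a tensor perturbation satisfies the wave equation
\[
r^{-3}D_a(r^3D^aH_T)-\frac{k_T^2+2K}{r^2}H_T=0,
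\]
where $k_T^2\geq0$ is the eigenvalue of the rough Laplacian \cite[(3.2)]{KI}. The associated form is nonnegative.

For the scalar type, let $k^2>0$ be an eigenvalue of $-\Delta_\Sigma$, and put $m_S=k^2-3K\geq0$. Define $c_+\geq0$ and $c_->0$ by
\[
c_-=4M+m_Sc_+,\qquad c_+c_-=Q^2,
\]
and set
\[
H_+=1-3c_+z,\quad G_+=1+c_+z,\quad H_-=m_S+3c_-z,\quad G_-=m_S-c_-z .
\]
The parameter that Kodama and Ishibashi call $\delta$ is $c_+/(4M)$. By \eqref{eq:parameters}, $c_-\geq4M\geq3Q^2$, so $3c_+\leq1$ and $H_\pm>0$ on $(0,1)$.

We use the following result from \cite[\S\S5--6]{KI}, which is also stated in \cite[\S4.3]{KI2}. There are two master variables $\Phi_\pm$, of which only $\Phi_+$ is physical when $m_S=0$. With $h_\pm=r^{1/2}H_\pm$, compactly supported $\Phi$ satisfy
\[
\int\big(|\partial_{r_*}\Phi|^2+V_\pm|\Phi|^2\big)\di r_*
=\int\left(h_\pm^{-2}|\partial_{r_*}(h_\pm\Phi)|^2+\frac{k^2fG_\pm}{r^2H_\pm}|\Phi|^2\right)\di r_* .
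\]
In terms of $z$ and $\Psi=h_\pm\Phi$, the right side is half of
\begin{equation}\label{eq:scalarform}
\int_0^1\left(\frac{4z(1-z)p}{H_\pm^2}|\Psi'|^2+\frac{k^2G_\pm}{H_\pm^3}|\Psi|^2\right)\di z .
\end{equation}

\begin{lemma}[Nonnegativity for the scalar type]\label{lem:scalar}
Both forms \eqref{eq:scalarform} are nonnegative.
\end{lemma}
\begin{proof}
For the plus sign, $G_+>0$. For the minus sign, write $c=c_-$, $H=H_-$, and $\mu=m_S/c$. Define $\tau>0$ by $k^2=4\Qe^2\tau(1+\tau)$, and let $\lambda=4\Qe^2\tau$. We apply lemma \ref{lem:Riccati} with $b=4z(1-z)pH^{-2}$ and $w=\lambda z(1-z)H^{-2}$. By \eqref{eq:p}, $p\geq\Qe^2z(1-z)$, so
\[
w'=\lambda\,\frac{m_S-(2m_S+3c)z}{H^3},\qquad \frac{w^2}{b}=\frac{\lambda^2z(1-z)}{4pH^2}\leq\frac{\lambda\tau}{H^2}.
\]
Since $k^2=\lambda(1+\tau)$, it follows that
\[
\frac{k^2G_-}{H^3}-w'-\frac{w^2}{b}\geq\frac{2\lambda cz}{H^3}(1+\mu-2\tau).
\]
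It remains to show $2\tau\leq1+\mu$, which is equivalent to $k^2\leq(1+\mu)(3+\mu)\Qe^2$. We have $m_S=\mu(4M+\mu Q^2)$, and \eqref{eq:parameters} gives $4M\leq3\Qe^2+K$ and $K\leq\Qe^2$. Therefore
\[
k^2=m_S+3K\leq\mu(3+\mu)\Qe^2+(3+\mu)K\leq(1+\mu)(3+\mu)\Qe^2. \qedhere
\]
\end{proof}

Thus every growing mode is of vector type, and proposition \ref{prop:vector} gives (I).

\section{Dependence on the charge}\label{s:charge}

This section shows that the extremal black hole is the least stable one. The monotonicity in $Q$ comes from a necessary condition for $q\geq0$, which makes $\Pi$ concave in $Q$ at the relevant point.

\subsection{Two necessary conditions}

\begin{lemma}[Testing with a constant]\label{lem:constant}
If $q\geq0$, then $\delta\leq3m/2$.
\end{lemma}
\begin{proof}
Let $\chi\in C_c^\infty(\R)$ be real with $\chi(0)=1$, and put $\chi_n(z)=\chi\big(n^{-1}\log\frac{z}{1-z}\big)$. Since $B\leq Cz(1-z)$, we have $\int_0^1B|\chi_n'|^2\di z\leq Cn^{-1}\int_\R|\chi'|^2$. By dominated convergence, $q[\chi_n]\to m/2-\delta/3$.
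\end{proof}

\begin{lemma}[The near-horizon bound, statement (III)]\label{lem:BF}
If $Q=\Qe$ and $\delta>m+\epsilon$, then $q$ is indefinite.
\end{lemma}
\begin{proof}
At extremality, $B=4z^2(1-z)^2(\beta+\Qe^2z)$. For $\phi\in C_c^\infty(0,\infty)$ and small $\eta>0$, let $u_\eta(z)=\eta^{-1/2}\phi((1-z)/\eta)$. As $\eta\to0$,
\[
q[u_\eta]\to\int_0^\infty\Big(4\epsilon y^2|\phi'|^2-(\delta-m)|\phi|^2\Big)\di y .
\]
The constant in Hardy's inequality $\int|\phi|^2\leq4\int y^2|\phi'|^2$ is sharp. Since $\delta-m>\epsilon$, the limit is negative for some $\phi$.
\end{proof}

\subsection{Monotonicity and the critical temperature}

\begin{prop}[Monotonicity, statement (II)]\label{prop:monotone}
Fix $K$, $\beta$, and $\kappa$ with $m>0$. If $q\geq0$ at $(Q_1,\gamma_1)$, then $q\geq0$ for all $Q\leq Q_1$ and $\gamma\leq\gamma_1$.
\end{prop}
\begin{proof}
If $Q_1=0$, then $\delta=0$ and there is nothing to prove. Otherwise, the value $\delta_1$ of $\delta$ at $(Q_1,\gamma_1)$ is positive. By \eqref{eq:parameters}, at the parameters $(Q,\gamma)$,
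\[
\Pi(\delta_1)\geq\delta_1\big(\delta_1+8(\beta+K)\big)-4\gamma_1\kappa\delta_1Q+(8\delta_1-12m)Q^2 .
\]
By lemma \ref{lem:constant}, the right side is a concave function of $Q$. It is positive at $Q=0$ and zero at $Q=Q_1$, so it is nonnegative in between. By \eqref{eq:roottest}, $\delta\leq\delta_1$. By \eqref{eq:p}, $B$ only increases when $Q$ is lowered. Hence $q$ at $(Q,\gamma)$ dominates $q$ at $(Q_1,\gamma_1)$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:critical}]
By (I), the set of unstable charges is relatively open in $[0,\Qe]$. If $(1+\gamma^2)Q^2\leq\Qe^2$, then, for every $\kappa$,
\[
m+16M-4\gamma Q\kappa-12Q^2=(\kappa-2\gamma Q)^2+4\big(\Qe^2-(1+\gamma^2)Q^2\big)\geq0 .
\]
For $m>0$ this says $\Pi(m)\geq0$, and for $m=0$ it implies $\delta=0$. In both cases $\delta\leq m$, so $q\geq0$.

It remains to show that if $Q_1$ is stable, then so is each $Q<Q_1$. Proposition \ref{prop:monotone} covers $m>0$, and $\delta=0$ if $K=0=\kappa$. The only case left is $K=1$, $\kappa=2$. There, by lemma \ref{lem:constant}, $q$ is indefinite exactly when $\delta>0$, that is, when
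\begin{equation}\label{eq:dipole}
\gamma Q>\beta+1+Q^2 .
\end{equation}
Suppose that \eqref{eq:dipole} holds for some $Q<Q_1$. Then $\gamma>2\sqrt{\beta+1}$. Lemma \ref{lem:constant}, applied at $Q_1$ with $\kappa=3$, gives $\Pi(15/2)\geq0$, which is
\[
12\gamma Q_1\leq\tfrac{15}{2}+8(\beta+1).
\]
Hence $\gamma Q_1<2(\beta+1)$, and so $Q_1<\sqrt{\beta+1}$. The function $(\beta+1+Q^2)/Q$ decreases on $(0,\sqrt{\beta+1})$. Thus \eqref{eq:dipole} also holds at $Q_1$, contrary to the stability of $Q_1$.
\end{proof}

\begin{remark}\label{rem:dipole}
By \eqref{eq:dipole}, the harmonics that generate rotations carry a growing mode only if $\gamma>2$. This agrees with the coupling at which non-static black holes with zero angular momentum were found in \cite{KNL}. The modes in theorem \ref{thm:sphere} have $\kappa=3$.
\end{remark}

\section{The Hardy inequality at the supergravity coupling}\label{s:sugra}

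Here we prove (IV). Throughout this section, $Q=\Qe$, and $\kappa$ ranges over the whole interval $I=(2K,\infty)$, including values that are not admissible. Thus $m>0$ and $\delta>0$. We assume $\beta>0$ until the last step of the proof. The Euler--Lagrange equation of $q$ is
\begin{equation}\label{eq:ODE}
(Bu')'=(mz-\delta z^2)u,\qquad B=4z^2(1-z)^2(\beta+Q^2z).
\end{equation}
On the Riemann sphere, its singular points are $0$, $1$, $z_*=-\beta/Q^2$, and $\infty$, and all four are regular. We use the Frobenius theory of such points as in \cite[chapter 4]{CL}. The exponents are $0$ and $-1$ at $z=0$, both zero at $z=z_*$, and
\[
\frac{-1\pm\sigma}{2},\qquad \sigma^2=\frac{m+\epsilon-\delta}{\epsilon},
\]
at $z=1$. The point $z=\infty$ corresponds to the curvature singularity $r=0$.

\subsection{The exponents at the horizon}

\begin{lemma}[The near-horizon bound holds strictly]\label{lem:SOS}
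If $\gamma=1$ and $\beta>0$, then $\delta<m+\epsilon$ for all $\kappa\in I$.
\end{lemma}
\begin{proof}
At extremality, $2\beta=Q^2-K$, $2\epsilon=3Q^2-K$, and $16M=12Q^2+4K$. Therefore
\begin{align*}
4\Pi(m+\epsilon)&=(2\kappa^2+3Q^2-9K)(2\kappa^2+27Q^2-K-8Q\kappa)-48(\kappa^2-4K)Q^2\\
&=(2\kappa^2-4Q\kappa-3Q^2-3K)^2+8(Q^2-K)(\kappa-3Q)^2 .
\end{align*}
To verify the second equality, note that both sides expand to
\[
4\kappa^4-16Q\kappa^3+12Q^2\kappa^2-24Q^3\kappa+81Q^4-K(20\kappa^2-72Q\kappa+54Q^2)+9K^2 .
\]
The second square has the coefficient $16\beta>0$. It vanishes only at $\kappa=3Q$, where the first square is $(6\beta)^2$. Hence $\Pi(m+\epsilon)>0$.
\end{proof}

From now on, $\sigma$ denotes the positive root. It is a continuous function of $\kappa\in I$.

\subsection{The apparent singularity}

\begin{lemma}[Trivial monodromy at the curvature singularity]\label{lem:apparent}
Every local solution of \eqref{eq:ODE} near $z=\infty$ extends holomorphically to $z=\infty$ if and only if $\gamma=1$.
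\end{lemma}
\begin{proof}
In the variable $x=1/z=r^2$, the equation is
\[
4\,\partial_x\left(\frac{\beta x^3+Kx^2-2Mx+Q^2}{x^3}\,\partial_xu\right)=\frac{mx-\delta}{x^4}\,u .
\]
A series $\sum_{n\geq0}a_nx^n$ solves it if and only if, with $a_n=0$ for $n<0$,
\begin{multline*}
4(n-4)\big(nQ^2a_n-2M(n-1)a_{n-1}+K(n-2)a_{n-2}+\beta(n-3)a_{n-3}\big)\\
=ma_{n-2}-\delta a_{n-1}.
\end{multline*}
The exponents are $0$ and $4$, so there is always a holomorphic solution starting with $x^4$. To look for a second one, take $a_0=1$. The equations for $n=1,2,3$ are
\begin{gather*}
12Q^2a_1=\delta,\qquad 16Q^2a_2=(\delta+16M)a_1-m,\\
12Q^2a_3=(\delta+16M)a_2-\kappa^2a_1 .
\end{gather*}
Using $\delta(\delta+16M)=4\gamma Q\kappa\delta+12mQ^2$, we obtain
\[
a_1=\frac{\delta}{12Q^2},\qquad a_2=\frac{\gamma\kappa\delta}{48Q^3},\qquad a_3=\frac{\gamma\kappa m}{48Q^3}+\frac{(\gamma^2-1)\kappa^2\delta}{144Q^4}.
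\]
The equation for $n=4$ is the condition
\[
0=ma_2-\delta a_3=\frac{(1-\gamma^2)\kappa^2\delta^2}{144Q^4}.
\]
It holds exactly when $\gamma=1$. In that case $a_4$ is free, the recursion determines the remaining coefficients, and the series converges because the singular point is regular.
\end{proof}

\subsection{A positive solution}

\begin{prop}[Statement (IV)]\label{prop:sugra}
If $Q=\Qe$, $m>0$, and $\gamma=1$, then $q\geq0$.
\end{prop}
\begin{proof}
\Step{1}{The two Frobenius solutions}
Let $u_0$ be the solution of \eqref{eq:ODE} on $[0,1)$ that is holomorphic at $z=0$ with $u_0(0)=1$. Let $u_1$ be the solution on $(0,1)$ of the form
\[
u_1=(1-z)^{(\sigma-1)/2}v(z),\qquad v\text{ holomorphic at }z=1,\quad v(1)=1 .
\]
Each belongs to the larger exponent at its singular point. Hence both exist and depend continuously on $\kappa\in I$, with $u_0$ continuous in $C^1_{\mathrm{loc}}([0,1))$ and $v$ continuous in $C^1_{\mathrm{loc}}((0,1])$. The Wronskian
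\[
W=B(u_0'u_1-u_0u_1')
\]
is independent of $z$ and continuous in $\kappa$.

\Step{2}{The Wronskian never vanishes}
Suppose first that $\sigma\geq1$, which means $\delta\leq m$. Then $mz-\delta z^2>0$ on $(0,1)$. From
\[
Bu_0'(z)=\int_0^z(my-\delta y^2)u_0(y)\,\di y,
\]
it follows that $u_0$ is positive and increasing, and that $Bu_0'$ has a positive lower bound near $z=1$. Since $B=O((1-z)^2)$, the function $u_0$ is unbounded. But $u_1$ is bounded near $z=1$, so $W\neq0$.

Now suppose that $0<\sigma<1$ and $W=0$. Then $u_0$ is a multiple of $u_1$, so $(1-z)^{(1-\sigma)/2}u_0$ extends holomorphically to a complex neighbourhood of $[0,1]$. Continuation along a loop that closely encircles $[0,1]$ therefore multiplies $u_0$ by $e^{\pi i(\sigma-1)}$.

By lemma \ref{lem:apparent}, all solutions can be continued along every path in
\[
\mathcal D=(\C\cup\{\infty\})\setminus\big([0,1]\cup\{z_*\}\big),
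\]
including paths through $\infty$. The set $\mathcal D$ is a once-punctured disc. In it, our loop is freely homotopic to a small circle around $z_*$, suitably oriented. Both exponents at $z_*$ are zero, so the only eigenvalue of the monodromy around this circle is $1$. Hence $e^{\pi i(\sigma-1)}=1$, which is impossible for $0<\sigma<1$.

By lemma \ref{lem:SOS}, these two cases cover all $\kappa\in I$.

\Step{3}{Continuity in the wave number}
Let $S$ be the set of $\kappa\in I$ for which $u_0>0$ on $[0,1)$. For large $\kappa$,
\[
\Pi(m)=m(m+16M-4Q\kappa-12Q^2)>0,
\]
so $\delta\leq m$, and $\kappa\in S$ by step 2. Thus $S$ is not empty.

The set $S$ is closed in $I$. At a limit point, $u_0\geq0$ and $u_0(0)=1$. A zero of $u_0$ in $(0,1)$ would be a double zero, which would force $u_0\equiv0$.

To see that $S$ is open, let $\kappa_0\in S$. Choose $z_0\in(0,1)$ such that $u_1>0$ on $[z_0,1)$ for all $\kappa$ near $\kappa_0$. On this interval,
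\[
\Big(\frac{u_0}{u_1}\Big)'=\frac{W}{Bu_1^2}.
\]
Since $Bu_1^2$ is comparable to $(1-z)^{1+\sigma}$, its reciprocal is not integrable at $z=1$. If $W(\kappa_0)$ were negative, $u_0$ would therefore become negative. By step 2, $W(\kappa_0)>0$. For $\kappa$ near $\kappa_0$, we then have $W>0$ and $u_0>0$ on $[0,z_0]$. The ratio $u_0/u_1$ increases on $[z_0,1)$, so $\kappa\in S$.

Since $I$ is connected, $S=I$.

\Step{4}{Conclusion}
The function $w=Bu_0'/u_0$ satisfies $w'+w^2/B=mz-\delta z^2$ on $(0,1)$. By lemma \ref{lem:Riccati}, $q\geq0$ whenever $\beta>0$. For $\beta=0$ and $K=1$, fix $\kappa$ and $u\in C_c^\infty(0,1)$, and let $\beta\to0$ with $Q=\sqrt{2\beta+1}$ in the inequality $q[u]\geq0$.
\end{proof}

\section{The threshold for planar horizons}\label{s:plane}

It remains to prove (V). For $\gamma>1$, the singularity at $r=0$ is no longer apparent, and we use explicit solutions of the Riccati inequality instead.

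\begin{lemma}[An explicit family of Hardy inequalities]\label{lem:explicit}
Let $Q=\Qe$ and $s\in(0,1]$. If
\[
m\geq4\epsilon s+Q^2s^2\qquad\text{and}\qquad\delta\leq m+\epsilon s(2-s),
\]
then $q\geq0$.
\end{lemma}
\begin{proof}
Take $w=2\epsilon s\,z^2(1-z)$. Using the bound on $\delta$ and $\epsilon=\beta+Q^2$, we find
\begin{align*}
\frac1z\Big(mz-\delta z^2-w'-\frac{w^2}{B}\Big)
&=m-\delta z-\epsilon s(4-6z)-\frac{\epsilon^2s^2z}{\beta+Q^2z}\\
&\geq(1-z)\left(m-4\epsilon s-Q^2s^2\,\frac{\epsilon z}{\beta+Q^2z}\right).
\end{align*}
Since $\epsilon z\leq\beta+Q^2z$, this is nonnegative, and lemma \ref{lem:Riccati} applies.
\end{proof}

With $s=1$, the lemma says that the near-horizon bound is sufficient once $m\geq4\epsilon+\Qe^2$. For planar horizons this means $\kappa^2\geq14$, while the minimum in \eqref{eq:gc} is attained at $\kappa^2=14.13\ldots$. The smaller wave numbers are handled by taking $s<1$.

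\begin{prop}[Statement (V)]\label{prop:plane}
If $K=0$, $Q=\Qe$, $m>0$, and $\gamma\leq\gc$, then $q\geq0$.
\end{prop}
\begin{proof}
Here $Q^2=2$, $\epsilon=3$, $16M=24$, and $m=\kappa^2$. If $m\geq14$, then \eqref{eq:planeBF} and \eqref{eq:roottest} give $\delta\leq m+3$, and lemma \ref{lem:explicit} applies with $s=1$.

If $0<m<14$, choose $s\in(0,1)$ with $m=12s+2s^2$. By lemma \ref{lem:explicit}, it suffices to show that $\delta\leq y$, where $y=m+3s(2-s)=18s-s^2$. By \eqref{eq:roottest}, this is equivalent to
\begin{equation}\label{eq:goal}
4\sqrt2\,\gamma\leq G(s):=\frac{\rho(s)}{\sqrt{12s+2s^2}},
\end{equation}
where
\[
\rho(s)=y+24-\frac{24m}{y}=18s-s^2+72-\frac{1152}{18-s}.
\]
Since $G(1)=4\sqrt2\,\Gamma(\sqrt{14})\geq4\sqrt2\,\gc$, it is enough to prove that $G$ decreases on $(0,1]$.

The derivative $G'$ has the opposite sign to
\[
E(s)=(3+s)\rho-s(6+s)\rho' .
\]
We have $\rho(1)=361/17$ and $\rho'(1)=3472/289$, and on $[0,1]$,
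\[
-\frac52<\rho''=-2-\frac{2304}{(18-s)^3}<0 .
\]
Hence $\rho'\geq\rho'(1)>12$ and $\rho\leq\rho(1)-12(1-s)<10+12s$ on $[0,1]$. It follows that
\[
E'=\rho-(3+s)\rho'-s(6+s)\rho''<10+12s-12(3+s)+\frac{35}{2}<0 .
\]
Therefore $E(s)\geq E(1)=244/289>0$. Thus $G$ is decreasing, and \eqref{eq:goal} holds.
\end{proof}

All of (I)--(V) are now established, and theorems \ref{thm:stable}, \ref{thm:sphere}, and \ref{thm:plane} follow as shown in subsection \ref{ss:outline}.

\begin{thebibliography}{99}

\bibitem{AB} L.~Andersson and P.~Blue, \emph{Uniform energy bound and asymptotics for the Maxwell field on a slowly rotating Kerr black hole exterior}, J. Hyperbolic Differ. Equ. \textbf{12} (2015), 689--743.

\bibitem{BF} P.~Breitenlohner and D.~Z. Freedman, \emph{Stability in gauged extended supergravity}, Ann. Phys. \textbf{144} (1982), 249--281.

\bibitem{Buchel} A.~Buchel, \emph{Instability in $\mathcal N=4$ supersymmetric Yang--Mills theory on $S^3$ at finite density}, arXiv:2603.27821.

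\bibitem{CLMR} A.~Castro, J.~M. Lapan, A.~Maloney, and M.~J. Rodriguez, \emph{Black hole scattering from monodromy}, Class. Quantum Grav. \textbf{30} (2013), 165005.

\bibitem{CL} E.~A. Coddington and N.~Levinson, \emph{Theory of ordinary differential equations}, McGraw--Hill, 1955.

\bibitem{DonosGauntlett} A.~Donos and J.~P. Gauntlett, \emph{Black holes dual to helical current phases}, Phys. Rev. D \textbf{86} (2012), 064010.

\bibitem{DurkeeReall} M.~Durkee and H.~S. Reall, \emph{Perturbations of near-horizon geometries and instabilities of Myers--Perry black holes}, Phys. Rev. D \textbf{83} (2011), 104044.

\bibitem{GMT} J.~P. Gauntlett, R.~C. Myers, and P.~K. Townsend, \emph{Black holes of $D=5$ supergravity}, Class. Quantum Grav. \textbf{16} (1999), 1--21, arXiv:hep-th/9810204.

\bibitem{GubserMitra} S.~S. Gubser and I.~Mitra, \emph{The evolution of unstable black holes in anti-de Sitter space}, J. High Energy Phys. \textbf{08} (2001), 018.

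\bibitem{HollandsIshibashi} S.~Hollands and A.~Ishibashi, \emph{Instabilities of extremal rotating black holes in higher dimensions}, Comm. Math. Phys. \textbf{339} (2015), 949--1002.

\bibitem{JRR} A.~Jansen, A.~Rostworowski, and M.~Rutkowski, \emph{Master equations and stability of Einstein--Maxwell--scalar black holes}, J. High Energy Phys. \textbf{12} (2019), 036, arXiv:1909.04049.

\bibitem{KI} H.~Kodama and A.~Ishibashi, \emph{Master equations for perturbations of generalised static black holes with charge in higher dimensions}, Prog. Theor. Phys. \textbf{111} (2004), 29--73, arXiv:hep-th/0308128.

\bibitem{KI2} H.~Kodama and A.~Ishibashi, \emph{Stability of generalised static black holes in higher dimensions}, arXiv:gr-qc/0312012.

\bibitem{KNL} J.~Kunz and F.~Navarro-L\'erida, \emph{$D=5$ Einstein--Maxwell--Chern--Simons black holes}, Phys. Rev. Lett. \textbf{96} (2006), 081101, arXiv:hep-th/0510250.

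\bibitem{NOP} S.~Nakamura, H.~Ooguri, and C.-S. Park, \emph{Gravity dual of spatially modulated phase}, Phys. Rev. D \textbf{81} (2010), 044018, arXiv:0911.0679.

\bibitem{OoguriPark} H.~Ooguri and C.-S. Park, \emph{Holographic end-point of spatially modulated phase transition}, Phys. Rev. D \textbf{82} (2010), 126001, arXiv:1007.3737.

\bibitem{Santos} J.~E. Santos, \emph{Separation of gravito-electromagnetic perturbations of rotating black holes in five-dimensional supergravity}, arXiv:2612.23119.

\bibitem{Zhou} Y.~Zhou, \emph{Separability of coupled black hole perturbations in five-dimensional supergravity}, arXiv:2612.20461.

\end{thebibliography}

\end{document}
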